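\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\q}{\widetilde q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Newton-Petrovitch inequalities]{Newton-Petrovitch inequalities and partial theta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{hyperbolic polynomials, sections and remainders of power series, partial theta function}
\subjclass[2020]{Primary 30C15; Secondary 26C10, 30D15}

\begin{abstract}
More than a century ago M.~Petrovitch considered power series with positive coefficients $a_i$ and with all sections real-rooted. In 2011 V.~Kostov and B.~Shapiro found the best constants in the inequalities $a_i^2\ge m_ia_{i-1}a_{i+1}$ for this class. They proved that $m_i\to1/\q=3.2336\ldots$, where $\q$ is the first critical parameter of the partial theta function. Here we find the best constant and the extremal polynomial when only the sections of degrees $d,\dots,i+1$ are real-rooted. We do so for all $d\le i$ and for real coefficients of arbitrary signs. The new constants tend to $1/\q$ as $i-d\to\infty$, uniformly in $d$. The exact rate is $\rho^{i-d}$, where $\rho\approx0.221$ is a quotient of two zeros of the partial theta function. We also prove the conjecture of O.~Katkova and A.~Vishnyakova that $a_i^2\ge a_{i-1}a_{i+1}/\q$ for entire functions with positive coefficients and real-rooted remainders.
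\end{abstract}

\maketitle

\section{Introduction}

A real polynomial without non-real roots is called \emph{hyperbolic}. The \emph{section} of degree $j$ of $p(x)=1+a_1x+a_2x^2+\cdots$ is $1+a_1x+\dots+a_jx^j$. If the section of degree $i+1$ is hyperbolic, then Newton's inequality gives $a_i^2\ge\frac{2(i+1)}{i}a_{i-1}a_{i+1}$, whatever the signs of the coefficients.

The opposite situation, in which all sections are hyperbolic and all coefficients are positive, goes back to M.~Petrovitch \cite{Pe} and J.~I.~Hutchinson \cite{Hu}. Let $m_i$ be the infimum of $a_i^2/(a_{i-1}a_{i+1})$ over this class. V.~Kostov and B.~Shapiro \cite{KS} showed that $m_i$ is attained by starting from $1+x$ and choosing each new coefficient as large as possible. Their main theorem concerns the \emph{partial theta function}
$$\Psi(q,u)=\sum_{j\ge0}q^{\binom{j+1}{2}}u^j,\qquad 0<q<1 .$$
It is known \cite{KLV1,KS} that $\Psi(q,\cdot)$ has only real zeros if and only if $q\le\q=0.3092493\ldots$, and that $\Psi(\q,\cdot)$ has a unique double zero $\widetilde u=-7.5032559\ldots$. The theorem states that $m_i\to1/\q$, and that the reverted and rescaled extremal polynomials converge to a rescaling of $\Psi(\q,\cdot)$. No rate of convergence is proved there.

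For series with positive coefficients and all but finitely many sections hyperbolic, the bound $\liminf a_i^2/(a_{i-1}a_{i+1})\ge1/\q$ was obtained in \cite{KLV2} when the limit exists. In \cite{NV} it is credited to \cite{KS} without that restriction. We consider the finite problem which lies between Newton's and Petrovitch's.

\begin{problem}\label{pr:main}
Given $1\le d\le i$, find the largest constant $m_{i,d}$ such that
\begin{equation}\label{eq:main}
a_i^2\ge m_{i,d}\,a_{i-1}a_{i+1}
\end{equation}
for every real polynomial $1+a_1x+\dots+a_{i+1}x^{i+1}$ whose sections of degrees $d,d+1,\dots,i+1$ are hyperbolic.
\end{problem}

For a real entire function $f(x)=1-x+t(f)x^2+b(f)x^3+\cdots$ with smallest positive zero $\zeta_f$, set
$$M(f)=\max_{0\le x\le\zeta_f}xf(x),\qquad E_\la f(x)=1-xf(\la x),\qquad \cR f=E_{M(f)}f .$$
The map $\cR$ is a normalized form of the iteration step of \cite{KS}. We apply it to
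$$C_N(x)=\frac{1+T_N(1-2x/N^2)}2=\cos^2\Big(N\arcsin\frac{\sqrt x}{N}\Big),\qquad C_\infty(x)=\cos^2\sqrt x,$$
where $T_N$ is the Chebyshev polynomial of degree $N\ge2$. Our first result solves Problem~\ref{pr:main}.

\begin{theorem}\label{th:main}
Let $1\le d\le i$ and $g=\cR^{i-d}C_{d+1}$. Then $m_{i,d}=1/t(g)$. If $a_{i+1}\ne0$, then equality holds in \eqref{eq:main} only for the polynomial $x^{i+1}g(-1/x)$, up to a constant factor and a scaling of $x$. This polynomial has positive coefficients.
\end{theorem}

For example, $m_{d,d}=\frac{3(d+1)^2}{d(d+2)}$ and $m_{4,3}\approx3.2255$. In particular $m_{i,1}=m_i$, so the inequalities of \cite{KS} need no positivity assumption. The limits
$$\mu_k=\lim_{d\to\infty}m_{d+k,d}=1/t(\cR^kC_\infty)$$
are the best constants valid in all degrees when $k+2$ consecutive sections are hyperbolic. One has $\mu_0=3$ and $\mu_1=(1+\eta^2)/\eta^4\approx3.1763$, where $\eta=0.86033\ldots$ solves $\eta\tan\eta=1$. The bound $3$ was proved by Katkova and Vishnyakova for positive coefficients and all sections hyperbolic, see \cite[Theorem~1]{KS}.

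\begin{remark}
For $i<d$, hyperbolicity of the sections of degrees $\ge d$ gives nothing beyond Newton's inequalities in degree $d$. Indeed, a polynomial with simple real roots keeps this property when a small term of the next degree is added. Thus the best constant is now known for every index $i$.
\end{remark}

The next result sharpens the main theorem of \cite{KS}, which is the convergence statement for $d=1$. Let $u_*\approx-33.947$ be the zero of $\Psi(\q,\cdot)$ following $\widetilde u$, and put $\rho=\widetilde u/u_*\approx0.221025$.

\begin{theorem}\label{th:rate}
One has $\q^{\,2}<\rho<\q$. There is a bounded sequence
$$c_1>c_2>0>c_3>c_4>\cdots$$
such that, uniformly in $d\ge1$,
$$m_{d+k,d}=\frac1{\q}+c_d\,\rho^k+O(\q^{\,2k}),\qquad k\to\infty .$$
The same expansion holds for $\mu_k$, with a constant $c_\infty<0$. Moreover, $\cR^kC_N(x)=\Psi(\q,-x/\q)+O(\rho^k)$ uniformly for $2\le N\le\infty$ and $x$ in a compact set.
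\end{theorem}

The values listed in \cite{KS} agree with $m_i\approx1/\q+2.794\,\rho^i$.

Our method applies equally to the \emph{remainders} $R_l=\sum_{j\ge l}a_jx^j$ of an entire function with positive coefficients. Katkova and Vishnyakova \cite{KV} showed that $a_i^2>3a_{i-1}a_{i+1}$ if all remainders have only real zeros. They conjectured that the best constant is $1/\q$.

\begin{theorem}\label{th:tails}
Let $\sum a_jx^j$ be an entire function with all $a_j>0$. If $R_0,\dots,R_{k+1}$ have only real zeros, then $a_1^2\ge\mu_ka_0a_2$. If all remainders have only real zeros, then $a_i^2\ge a_{i-1}a_{i+1}/\q$ for every $i\ge1$. Both bounds are sharp.
\end{theorem}

The proofs rest on a partial order which is preserved by $\cR$ (Lemma~\ref{lm:step}) and in which $C_N$ dominates its competitors (Lemma~\ref{lm:cheb}). The theorems of \cite{KS} on $m_i$ are not used. Lemmas~\ref{lm:crit}--\ref{lm:sign} are needed only for coefficients of mixed signs.

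\section{Proofs}

We begin with notation. Let $\cH$ consist of the functions $f=1-x+\cdots$ which are either hyperbolic polynomials or entire functions of order $<1$ with only positive zeros. Then $f=\prod(1-r_ix)$ with $\sum r_i=1$, and we call the $r_i$ the \emph{reciprocal roots}. Their power sums $\pi_m(f)$ satisfy
$$\pi_2=1-2t(f),\qquad \pi_3=1-3\big(t(f)+b(f)\big).$$
Let $\cK$ be the set of $f\in\cH$ for which $1-f$ also has only real zeros.

For any product $h=\prod(1-r_ix)$ with real $r_i$, put $v_h=-xh'/h$ and $w_i=r_ix/(1-r_ix)$. Between $0$ and the first positive zero of $h$ one has $w_i>-1$ and
\begin{equation}\label{eq:v}
v_h=\sum w_i=x\sum r_i+\sum\frac{w_i^2}{1+w_i},\qquad xv_h'=v_h+\sum w_i^2 .
\end{equation}
For $f\in\cH$ this gives $v_f\ge x$ and $v_f'>0$ on $[0,\zeta_f)$. So $f$ decreases there, and $M(f)$ is attained at a unique, non-degenerate critical point $y_f\le1$, defined by $v_f(y_f)=1$.

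If $\la>0$ and $E_\la f\in\cH$, then $E_\la f$ decreases until it vanishes. Hence $xf(x)$ increases until it reaches $\la$, and
\begin{equation}\label{eq:la}
\la\le M(f).
\end{equation}
Note also that $t(E_\la f)=\la$ and $b(E_\la f)=-\la^2t(f)$.

For $f\in\cK$ write $f=1-xh$. The reciprocal roots of $h$ have sum $t(f)$, and $v_f(y_f)=1$ means that
\begin{equation}\label{eq:y}
1-f(y_f)=\frac1{2-v_h(y_f)} .
\end{equation}
If $t(f)\ge0$, then $v_h\ge0$ and $h\le1$ on $[0,\zeta_f]$. Therefore
\begin{equation}\label{eq:pos}
M(f)\ge\tfrac14,\qquad f(y_f)\le\tfrac12,\qquad y_f\ge\tfrac12\qquad(f\in\cK,\ t(f)\ge0).
\end{equation}

We call $\cR^kC_N$, for $k\ge0$ and $2\le N\le\infty$, the \emph{model functions}. The argument in the next lemma is that of \cite{KS}.

\begin{lemma}\label{lm:model}
Every model function belongs to $\cK$ and has only positive zeros, the smallest of which is double.
\end{lemma}

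\begin{proof}
This is clear for $C_N$. Let $g\in\cK$ be a polynomial with roots $0<z_1\le\dots\le z_n$. Since $g-1$ is hyperbolic, multiple roots of $g$ are double and are local minima, and all local maxima of $g$ are at least $1$. So each interval $(z_{2l},z_{2l+1})$ contains a point where $xg(x)\ge x>M(g)$. The equation $xg(x)=M(g)$ thus has a double root at $y_g$, two roots in each such interval, and, for even $n$, a root beyond $z_n$. These are all its $n+1$ roots, which proves the claim for $\cR g$. The case $N=\infty$ follows by a passage to the limit.
\end{proof}

Let $\cB$ be the cone of real germs $h=\sum h_mx^m$, analytic at $0$, such that $h_0\ge0$ and the Borel transform
$$\widehat h(\sigma)=\sum_{m\ge1}h_m\frac{\sigma^{m-1}}{(m-1)!}$$
is non-negative for $\sigma\ge0$. For small $x>0$ one has $h(x)=h_0+\int_0^\infty e^{-\sigma/x}\widehat h(\sigma)\,d\sigma$.

The cone $\cB$ is closed under products, positive scalings of $x$, and limits uniform near $0$. It contains all germs with non-negative coefficients. It also contains $x/(1-\ga x)$ for \emph{every} real $\ga$, the transform being $e^{\ga\sigma}$. If $h\in\cB$ and $h(0)=0$, then every convergent power series in $h$ with non-negative coefficients lies in $\cB$.

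\begin{lemma}\label{lm:cone}
{\rm(i)} Let $0\ne h\in\cB$ be analytic on $[0,y]$, $y>0$. Then $h(y)>0$ and
$$D_yh:=x\,\frac{h(y)-h(x)}{y-x}\in\cB .$$

{\rm(ii)} Let $f\in\cH$, $y=y_f$ and $0<\la\le M(f)$. Then $v_f/x\in\cB$ and
$$Q_{f,\la}:=\frac{(y-x)f(x)}{\la-xf(x)}\in\cB .$$
\end{lemma}

\begin{proof}
(i) By Landau's theorem, the Laplace transform of a non-negative function is singular at its abscissa of convergence \cite[Ch.~II, \S5]{Wi}. So the integral for $h$ converges at $x=y$, and $h(y)>0$. By Fubini's theorem, the Borel transform of $D_yh$ is $y^{-1}\int_\sigma^\infty e^{-(\sigma'-\sigma)/y}\,\widehat h(\sigma')\,d\sigma'\ge0$.

(ii) We have $v_f/x=1+\sum r_i^2x/(1-r_ix)\in\cB$. Hence $-x^{-1}\log f=\int_0^1\frac{v_f(\ep x)}{\ep x}\,d\ep\in\cB$, and so $J=(1/f-1)/x\in\cB$. Since $J(y)=1/M(f)-1/y$,
$$\frac1{Q_{f,\la}}=\frac{\la+x(\la J-1)}{y-x}=\frac\la y-\Big[\Big(1-\frac\la{M(f)}\Big)\frac x{y-x}+\la D_yJ\Big].$$
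The bracket lies in $\cB$ and vanishes at $0$. It remains to expand in a geometric series.
\end{proof}

For functions of the form $1-x+\cdots$ we write
$$f\preceq g\quad\Longleftrightarrow\quad g/f\in1+x^2\cB .$$
This relation is transitive, and it holds whenever $\log(g/f)\in x^2\cB$. The first two coefficients of an element of $\cB$ are non-negative, so $f\preceq g$ implies
\begin{equation}\label{eq:coef}
t(f)\le t(g),\qquad t(f)+b(f)\le t(g)+b(g).
\end{equation}
By Lemma~\ref{lm:cone}(i), it also implies that $f<g$ on $(0,\zeta_f)$ unless $f=g$.

We shall use a standard form of Nevanlinna's representation \cite{Do}. Suppose that $U$ is analytic with $\operatorname{Im}U\ge0$ in the upper half-plane $\mathbb C_+$, is real and analytic on an interval $(-a,a')\ni0$, and satisfies $U(0)=0$. Then
\begin{equation}\label{eq:nev}
U(x)=\int\frac{x\,d\nu(\ga)}{1-\ga x}
\end{equation}
for a finite measure $\nu\ge0$ on $[-1/a,1/a']$.

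For $f\in\cK$, let $-1/\al_f$ be the negative zero of $1-f$ closest to the origin, with $\al_f=0$ if there is none. The function $\phi$ in the next proof is the comb map of Marchenko and Ostrovskii \cite{MO}.

\begin{lemma}\label{lm:cheb}
Let $f\in\cK$ have degree at most $N$, where $2\le N\le\infty$. Then on $[0,\zeta_f)$
$$f(x)=C_N(xe^{U(x)}),\qquad xe^{U(x)}<\zeta_{C_N},$$
where $U$ is given by \eqref{eq:nev} with a measure $\nu\ge0$ on $[-\al_f,1/\zeta_f]$ of mass $t(C_N)-t(f)$. In particular $\zeta_f\le\pi^2/4$ and $t(f)\le t(C_N)=(1-N^{-2})/3$, with $t(f)=t(C_N)$ only for $f=C_N$. If $\al_f\le1/3$, then $f\preceq C_N$.
\end{lemma}

\begin{proof}
Both $f'/f$ and $f'/(f-1)$ have negative imaginary part in $\mathbb C_+$. Their quotient $(f-1)/f$ is thus never negative, so $f$ omits $[0,1]$ there. Consequently $\phi=\arccos\sqrt f$, which increases from $0$ to $\pi/2$ on $[0,\zeta_f]$, continues to an analytic map $\mathbb C_+\to\mathbb C_+$. It is continuous up to $\mathbb R$.

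On the real line, $\operatorname{Re}\phi$ is locally constant where $f\notin[0,1]$. It grows by $\pi/2$ on each maximal interval where $0<f<1$, and there are at most $N$ of these. For finite $N$ we have $\phi=O(\log|x|)$ at infinity, so the Phragm\'en--Lindel\"of principle gives $|\operatorname{Re}\phi|<N\pi/2$ in $\mathbb C_+$.

Hence $\omega=N\sin(\phi/N)$ maps $\mathbb C_+$ into itself, and $\operatorname{Re}\omega\le0$ on the negative axis; for $N=\infty$ we take $\omega=\phi$. Also $f=C_N(\omega^2)$. The imaginary part of $U=2\log\omega-\log x$ is bounded and has non-negative boundary values, so it is non-negative. On $(-1/\al_f,\zeta_f)$ the function $U$ is real and analytic, and $U(0)=0$. This gives the representation, and the mass of $\nu$ is read off from the coefficient of $x^2$.

Now let $\al_f\le1/3$ and $\pi_m=\pi_m(C_N)>0$. Then $\pi_2\ge1/3$, $U\in\cB$, and
\begin{align*}
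\log\frac{C_N}f&=\sum_{m\ge1}\frac{\pi_m}mx^m(e^{mU}-1)\\
&=x^2\,\frac{e^U-1}U\int\frac{1+\pi_2x}{1-\ga x}\,d\nu+\frac{\pi_2}2x^2(e^U-1)^2+\sum_{m\ge3}\frac{\pi_m}mx^m(e^{mU}-1).
\end{align*}
The integrand equals $1+(\pi_2+\ga)x/(1-\ga x)\in\cB$. So every term lies in $x^2\cB$.
\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lm:step}
Let $g$ be a model function, $f\in\cK$, $t(f)\ge0$ and $f\preceq g$. Then $M(f)\le M(g)$, with equality only if $f=g$, and
$$E_\la f\preceq\cR g\qquad\text{for }0<\la\le M(f).$$
\end{lemma}

\begin{proof}
The first claim holds because $f<g$ on $(0,\zeta_f)$ unless $f=g$. Put $c=M(g)/M(f)$. Since $M(g)=t(\cR g)\le1/3$, \eqref{eq:pos} gives $1\le c\le4/3$.

We first show that $g''(\ep x)/g(x)$ has non-negative coefficients for $0\le\ep\le4/3$. Write $g=(1-rx)^2B$ with $r=1/\zeta_g$. By Lemma~\ref{lm:cheb}, $r>2/5$, so the reciprocal roots of $B$ have sum $\beta=1-2r<r/2$. For $0\le rx\le4/3$ we have $B>0$, $B''\ge0$ and $0\le-B'/B\le\beta/(1-\beta x)<3r/2$. Hence
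$$g''=2r^2B+4r(rx-1)B'+(1-rx)^2B''>0$$
there. The reciprocal roots of $g''$ are positive, with sum $-3b(g)/t(g)$. By Newton's inequality for $(1-g)/x$, this sum is at most $3t(g)/2\le1/2$. Thus the reciprocal roots of $g''(\ep x)$ are at most $r$, and their sum is at most $2/3<2r$. Their $m$th power sum is therefore at most $2r^m\le\pi_m(g)$, and our claim follows on taking logarithms.

Since
$$g(cx)+(c-1)x=g(x)+x^2\int_1^c\!\!\int_0^{\ep'}g''(\ep x)\,d\ep\,d\ep'$$
and $g/f\in1+x^2\cB$, we obtain
\begin{equation}\label{eq:K}
g(cx)+(c-1)x=f(x)\big(1+x^2K(x)\big),\qquad K\in\cB .
\end{equation}
Let $y=y_f$. As $cy\le4/3<\zeta_g$, we have $cy\,g(cy)\le M(g)=cy\,f(y)$. By \eqref{eq:K} this means that $K(y)\le(c-1)/M(f)$, whence $K(y)\le(c-1)/\la$.

Put $z=\la x$. Then \eqref{eq:K} gives
\begin{align*}
\frac{E_{c\la}g(x)}{E_\la f(x)}-1&=\la^2x^2\,\frac{c-1-zf(z)K(z)}{\la-zf(z)}\\
&=\la(c-1)x^2+\la^2x^2\,Q_{f,\la}(z)\Big[\Big(\frac{c-1}\la-K(y)\Big)\frac z{y-z}+(D_yK)(z)\Big].
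\end{align*}
By Lemma~\ref{lm:cone}, $E_\la f\preceq E_{c\la}g$. Finally, for $0<\ell\le M(g)$ and $z=\ell x$,
$$\frac{\partial}{\partial\ell}\log E_\ell g=\ell x^2\,\frac{v_g(z)}z\,\frac{Q_{g,\ell}(z)}{y_g-z}\in x^2\cB .$$
Integration from $c\la$ to $M(g)$ gives $E_{c\la}g\preceq\cR g$.
\end{proof}

Every model function $g$ satisfies $g\preceq C_\infty$, and hence $\cR g\preceq\cR C_\infty$. Since $1/\zeta_{\cR g}=g(y_g)$, we get
\begin{equation}\label{eq:num}
M(g)\le\frac{\eta^4}{1+\eta^2}<0.315,\qquad g(y_g)\ge\frac{\eta^2}{1+\eta^2}>0.425 .
\end{equation}

When the coefficients have mixed signs, Lemma~\ref{lm:cheb} may not provide the initial comparison. The next three lemmas show that it is then available one step later.

\begin{lemma}\label{lm:crit}
Let $f\in\cK$ be a polynomial and $g$ a model function. Assume that
\begin{enumerate}
\item[(a)] $M(f)<M(g)$;
\item[(b)] $M(f)-t(f)M(f)^2\le M(g)-t(g)M(g)^2$;
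\item[(c)] $f(y_f)\ge1.002\,g(y_g)$.
\end{enumerate}
If $\la>0$ and $E_\la f$ is hyperbolic, then $E_\la f\preceq\cR g$ and $t(E_\la f)<t(\cR g)$.
\end{lemma}

\begin{proof}
Put $F=E_\la f$ and $G=\cR g$, with reciprocal roots $r_i$ and $\widetilde r_i$. By \eqref{eq:la} and (a), the constant term $t(G)-t(F)$ of $x^{-2}\log(G/F)$ is positive. The Borel transform of this germ is $\int_0^1\ep^2Z(\ep\sigma)\,d\ep$, where
$$Z(\sigma)=\sum r_i^3e^{r_i\sigma}-\sum\widetilde r_i^{\,3}e^{\widetilde r_i\sigma}.$$
The function $\la-t(f)\la^2$ increases on $[0,1/3]$, so (b) gives $Z(0)\ge0$. It suffices to prove that $Z'\ge0$.

Fix $\sigma\ge0$ and put $\Phi(r)=r^4e^{r\sigma}\ge0$. The largest reciprocal root $\widetilde r=g(y_g)\le1/2$ of $G$ is double, and the others have sum $1-2\widetilde r$. By \eqref{eq:num},
$$\sum\Phi(\widetilde r_i)\le\big(2+(6/17)^4\big)\Phi(\widetilde r)<2.016\,\Phi(\widetilde r).$$
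Two of the reciprocal roots of $F$ are $r_1=f(x_1)$ and $r_2=f(x_2)$, where $x_1\le y_f\le x_2<\zeta_f$ solve $xf(x)=\la$. If $r_1\ge3/4$, then already $\Phi(r_1)\ge(3/2)^4\Phi(\widetilde r)$. So let $r_1<3/4$ and put $\widehat r=f(y_f)$. We claim that
\begin{equation}\label{eq:skew}
(1-r_1)(1-r_2)\le(1-\widehat r\,)^2 .
\end{equation}

Let $X$ be the inverse of $1-f$ on $[0,\zeta_f]$. All critical values of $f$ are real, so $X$ continues to a map $\mathbb C_+\to\mathbb C_+$. It thus has the form \eqref{eq:nev}, with a measure $\nu$ carried by $\ga\le1$. The function $Y(s)=(1-s)X(s)$ is $xf(x)$ expressed in the variable $s=1-f(x)$. It increases up to $s=1-\widehat r$ and decreases afterwards, and it takes equal values at $s_j=1-r_j$.

We may assume that $s_1\ne s_2$. With $\Sigma=s_1+s_2$ and $\bar s=\sqrt{s_1s_2}$,
$$0=\frac{Y(s_2)-Y(s_1)}{s_2-s_1}=\int\frac{1-\Sigma+\ga\bar s^2}{1-\ga\Sigma+\ga^2\bar s^2}\,d\nu(\ga).$$
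The $\Sigma$-derivative of the integrand has the sign of $\ga-1\le0$. Replacing $\Sigma$ by the smaller number $2\bar s$ therefore gives $Y'(\bar s)\ge0$, which is \eqref{eq:skew}.

For $0\le r\le3/4$ we have $(1-r)\Phi''\ge r\Phi''/3\ge\Phi'$. So $\Phi$ is a convex decreasing function of $\log(1-r)$ in this range. By \eqref{eq:skew} and (c),
$$\Phi(r_1)+\Phi(r_2)\ge2\Phi(\widehat r\,)\ge2(1.002)^4\Phi(\widetilde r)>2.016\,\Phi(\widetilde r).$$
Thus $Z'(\sigma)\ge0$.
\end{proof}

\begin{lemma}\label{lm:near}
Let $f\in\cK$ have degree at most $N$, where $3\le N<\infty$. If $t(f)\ge0$ and $\al_f>1/3$, then {\rm(a)--(c)} hold with $g=C_N$.
\end{lemma}

\begin{proof}
Write $\al=\al_f$, $y=y_f$, $M=M(f)$, $M_+=M(g)$, $s=t(g)$ and $\tau=s-t(f)\le1/3$. Take $U$ and $\nu$ from Lemma~\ref{lm:cheb}.

The squares of the reciprocal roots of $(1-f)/x$ have sum $t(f)^2+2b(f)$. For $g$ the analogous sum is at most $s^2/2<1/18$, since the reciprocal roots are positive and the largest is double. Comparing coefficients in $f=g(xe^U)$, we find
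$$\al^2\le t(f)^2+2b(f)=s^2+2b(g)+2s\tau-2\int\ga\,d\nu\le\frac1{18}+2\tau\Big(\frac13+\al\Big).$$
As $\al>1/3$, this yields $\tau\ge1/24$ and $\al\le1/3+2\tau\le1$. Since $1/2\le y\le1$ by \eqref{eq:pos},
$$U(y)\ge\frac{\tau y}{1+\al y}\ge\frac\tau3,\qquad yU'(y)\ge\frac{\tau y}{(1+\al y)^2}\ge\frac1{108}.$$
Put $\psi=ye^{U(y)}$. Then $M_+\ge\psi g(\psi)=e^{U(y)}M$, which proves (a).

Condition (b) says that $(M_+-M)(1-s(M_++M))\ge\tau M^2$. Since $M_+-M\ge M\tau y/(1+\al y)$, it suffices to show that $f(y)+\al M+s(M+M_+)\le1$. By \eqref{eq:pos}, \eqref{eq:num} and $M\le3M_+/(3+\tau)$, the left-hand side is at most
$$\frac12+\Big(\frac{2+6\tau}{3+\tau}+\frac13\Big)M_+\le\frac12+\frac{23}{15}M_+<1 .$$

Finally, $1=v_f(y)=v_g(\psi)(1+yU'(y))$, so $v_g(\psi)\le108/109$. On $[0,y_g]$, \eqref{eq:v} gives $xv_g'\le v_g+v_g^2\le2v_g$. Hence
$$\log\frac{f(y)}{g(y_g)}=\int_\psi^{y_g}v_g\,\frac{dx}x\ge\frac{1-v_g(\psi)}2\ge\frac1{218},$$
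which proves (c).
\end{proof}

\begin{lemma}\label{lm:sign}
If $f\in\cK$ is a polynomial of degree at least $3$ and $t(f)\le0$, then {\rm(a)--(c)} hold with $g=C_3$.
\end{lemma}

\begin{proof}
For $g=C_3=(1-4x/9)^2(1-x/9)$ one has $y_g=(63-9\sqrt{33})/16$. This gives $g(y_g)<0.434$, $M(g)>0.306$ and $M(g)-t(g)M(g)^2>0.278$. With $y=y_f$, $\zeta=\zeta_f$, $M=M(f)$ and $t=t(f)$, it is therefore enough to prove that
\begin{equation}\label{eq:two}
f(y)\ge7/16,\qquad M+|t|M^2\le0.278 .
\end{equation}
Put $G=1-f=xh$ and $v=v_h$. On $[0,\zeta]$ the function $G$ increases from $0$ to $1$, so $v\le1$ there.

By \eqref{eq:y}, the first inequality is equivalent to $v_0:=v(y)\le2/9$. Suppose that $2/9<v_0<1$. Let $S=\sum w_i^2$ be as in \eqref{eq:v}, for $h$. Where $S<1/8$, the hypothesis $t\le0$ gives $v\le S/(1-\sqrt S)<2/9$. So $xv'\ge v+1/8$ wherever $v\ge2/9$, and hence on all of $[y,\zeta]$. It follows that
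$$\log(2-v_0)=\log\frac{G(\zeta)}{G(y)}=\int_y^\zeta(1-v)\,\frac{dx}x\le\int_{v_0}^1\frac{1-v}{v+1/8}\,dv .$$
The leftmost expression minus the rightmost one is a concave function of $v_0$ which vanishes at $1$. At $2/9$ it equals $\log\frac{16}9-\frac94\log\frac95+\frac79>0.03$. So it is positive on $(2/9,1)$, a contradiction.

For the second inequality, put $A=1.19$, $B=1.847$ and
$$G_\ep(x)=\big(\ep A(x+x^2)+(1-\ep)Bx^2\big)e^{-x},\qquad0\le\ep\le1 .$$
The maxima of $G_0$ and $G_1$ on $[0,\infty)$ are attained at $2$ and $(1+\sqrt5)/2$, and both are less than $1$. So $G_\ep<1$ there. Choose $\kappa>0$ with $\kappa/A+|t|\kappa^2/B=1$, and let $\ep=\kappa/A$. Then $G(\kappa x)$ and $G_\ep(x)$ agree up to order $x^2$. We claim that
\begin{equation}\label{eq:G}
G(\kappa x)\ge G_\ep(x),\qquad0\le x\le\zeta/\kappa .
\end{equation}

The function $D=\log(G(\kappa x)/G_\ep(x))$ satisfies $D(0)=D'(0)=0$ and $D(\zeta/\kappa)>0$. Moreover $D''=(x+a)^{-2}-V$ for some $a>0$, where $V=\sum(x-x_i)^{-2}$ and $x_i$ runs over the non-zero roots of $G(\kappa x)$. Since
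$$|(V^{-1/2})'|=V^{-3/2}\Big|\sum(x-x_i)^{-3}\Big|\le1,$$
the difference $V^{-1/2}-(x+a)$ is non-increasing. So $D$ is first convex and then concave, either part possibly being absent. This forces $D\ge0$ and proves \eqref{eq:G}.

We have $y/\kappa<1$, for otherwise $9/16\ge G(y)\ge G(\kappa)\ge G_\ep(1)\ge B/e$, which is false. The functions $x(1-G_1)$ and $x(1-G_0)$ are concave on $[0,1]$. At $x=0.505$ and $x=0.677$ respectively, their values are below $0.2294$ and $0.3858$, and their slopes lie in $(0,0.001)$. So on $[0,1]$ they are bounded by $0.23$ and $0.387$. By \eqref{eq:G}, $M/\kappa\le m:=0.23\,\ep+0.387(1-\ep)$, and thus
$$M+|t|M^2\le A\ep m+B(1-\ep)m^2 .$$
In the basis $\binom3j\ep^j(1-\ep)^{3-j}$, $j=0,\dots,3$, this cubic has the coefficients $0.2766\ldots$, $0.2631\ldots$, $0.2773\ldots$, $0.2737$. All of them are below $0.278$, which proves \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
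Put $n=i+1$, $N=d+1$ and $g_l=\cR^{l-N}C_N$. Whenever $a_{l-1}a_l\ne0$, define
$$f_l(x)=\frac1{a_l}\sum_{j=0}^la_{l-j}\Big(-\frac{a_lx}{a_{l-1}}\Big)^j,\qquad t_l=t(f_l)=\frac{a_{l-2}a_l}{a_{l-1}^2}.$$
This polynomial has degree $l$. It belongs to $\cK$ if and only if the sections of degrees $l-1$ and $l$ are hyperbolic. If also $a_{l-2}\ne0$, then $f_l=E_{t_l}f_{l-1}$.

For the polynomial named in the theorem, $f_l=g_l$ for $N\le l\le n$. By Lemma~\ref{lm:model} it has positive coefficients and satisfies the conditions of Problem~\ref{pr:main}. So $m_{i,d}\le1/t(g_n)$.

Conversely, take any polynomial as in Problem~\ref{pr:main}. If $a_{n-2}a_n\le0$, the inequality is trivial. Equality with $a_n\ne0$ would then require $a_{n-1}=a_{n-2}=0$, so that all roots vanish, contrary to $a_0=1$. We thus assume that $a_{n-2}a_n>0$. Newton's inequality shows that $a_{l-1}\ne0$ whenever $N\le l\le n$ and $a_{l-2}a_l>0$. We must prove that $t_n\le t(g_n)$, with equality only if $f_n=g_n$.

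For $n=N$ this is Lemma~\ref{lm:cheb}. Let $n>N$. Since $\cR C_2=C_3$, we may assume that $N\ge3$. Let $j\ge N$ be the least index such that $a_{l-2}a_l>0$ for all $j<l\le n$. Then $j<n$, the polynomials $f_j,\dots,f_n$ are defined and lie in $\cK$, and either $j=N$ or $t_j\le0$. There are three cases.

(1) $j=N$, $t_j>0$ and $\al_{f_j}\le1/3$. Then $f_j\preceq g_j$ by Lemma~\ref{lm:cheb}. This case always occurs for positive coefficients.

(2) $j=N$, $t_j>0$ and $\al_{f_j}>1/3$. Lemmas~\ref{lm:crit} and \ref{lm:near} give $f_{j+1}\preceq g_{j+1}$ and $t_{j+1}<t(g_{j+1})$.

(3) $t_j\le0$. Put $P_l=\cR^{l-2}C_2$. Lemma~\ref{lm:cheb} gives $P_2\preceq C_3=P_3$ and $P_N\preceq C_N$. So Lemma~\ref{lm:step} gives $P_l\preceq P_{l+1}$ for all $l$, and $P_l\preceq g_l$ for $l\ge N$. By Lemmas~\ref{lm:crit} and \ref{lm:sign},
$$f_{j+1}\preceq\cR C_3=P_4\preceq P_{j+1}\preceq g_{j+1},\qquad t_{j+1}<t(g_{j+1}).$$

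In each case, \eqref{eq:la} and Lemma~\ref{lm:step} carry the relation $f_l\preceq g_l$ up to $l=n$. They also show that $f_l\ne g_l$ implies $t_{l+1}<t(g_{l+1})$. Hence $t_n\le t(g_n)$, with equality only if $f_n=g_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We first identify the limit. By Lemmas~\ref{lm:cheb} and \ref{lm:step},
$$\cR^kC_2\preceq\cR^kC_N\preceq\cR^kC_{N+1}\preceq\cR^kC_\infty .$$
The sequence $t_k=t(\cR^kC_N)$ increases for $N=2$, and it decreases for $N=\infty$ because $\cR C_\infty\preceq C_\infty$. In either case let $q$ be its limit. For large $k$, the coefficient of $(-x)^m$ in $\cR^kC_N$ is $t_k^{m-1}t_{k-1}^{m-2}\cdots t_{k-m+2}$. It never exceeds $1/m!$, because the reciprocal roots are positive with sum $1$. So $\cR^kC_N$ converges locally uniformly to
$$\theta_q(x)=\sum_{m\ge0}q^{\binom m2}(-x)^m=\Psi(q,-x/q).$$

Hence $\theta_q\in\cK$, $q\le\q$ and $\cR\theta_q=\theta_q$. In particular, the smallest zero of $\theta_q$ is a non-degenerate minimum. Since $2q\,\partial_q\theta_q=x^2\theta_q''$, a small increase of $q$ turns it into a pair of non-real zeros. Therefore $q=\q$ in both cases. It follows that $t_k\to q$ and $\cR^kC_N\to\theta:=\theta_q$ uniformly in $N$.

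Let $\xi=\xi<z_3\le z_4\le\cdots$ be the zeros of $\theta$. Then $\xi=-q\widetilde u$, $\rho=\xi/z_3$ and $y:=y_\theta=q\xi<1$. We have $\theta(x)=1-x\theta(qx)$, and $x\theta(qx)$ has a single critical point between consecutive zeros. So $\xi$ is the only zero of $\theta$ in $(0,\xi/q]$, and there are at most two zeros in $(\xi/q,z_3/q)$. At both ends of the latter interval $\theta=1$, while $\theta(\xi/q^2)=1-\xi/q^2<0$. Thus
$$\xi/q<z_3<\xi/q^2<z_4 .$$
This gives $q^2<\rho<q$. Fix $\delta$ with $\max(\rho^2,\xi/z_4)<\delta<q^2$.

Consider the Banach space of bounded analytic functions $W=O(x^2)$ in the unit disk. Interpreting $M$ as the critical value near $y$, we see that $W\mapsto\cR(\theta+W)-\theta$ is analytic near $W=0$. Its derivative at $0$ is
$$LW=L_0W+yW(y)\,e,\qquad L_0W=-xW(qx),\qquad e=-x^2\theta'(qx).$$
Since $\|L_0^m\|\le q^{\binom m2}$, the operator $A(z)=(1-zL_0)^{-1}$ is entire in $z$. As $L-L_0$ has rank one,
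$$(1-zL)^{-1}W=A(z)W+\frac{zy\,(A(z)W)(y)}{\Delta(z)}\,A(z)e,\qquad\Delta(z)=1-zy\,(A(z)e)(y).$$
The functional equation of $\theta$ gives
$$(1-zL_0)\big[\theta(zx)-\theta(x)-(z-1)x\theta'(x)\big]=q(z-1)^2e .$$
Using $y\theta'(y)=-\theta(y)$ and $y\theta(y)=q$, we obtain
$$\Delta(z)=1-\frac{z\xi\,\theta(qz\xi)+z(z-2)}{(z-1)^2}=\frac{\theta(z\xi)}{(z-1)^2}.$$
So in $|z|\le1/\delta$ the only possible singularity of $(1-zL)^{-1}$ is a simple pole at $1/\rho$. Consequently $L^m=\rho^m\Pi+O(\delta^m)$ for a bounded operator $\Pi$.

Let $W_k=\cR^kC_N-\theta$ and $Y_k=W_{k+1}-LW_k=O(\|W_k\|^2)$. Choose $\rho_1>\rho$ with $\rho_1^2<\delta$. In a suitable equivalent norm $\|L\|<\rho_1$. Since $W_k\to0$, it follows that $W_k=O(\rho_1^k)$ and $Y_k=O(\rho_1^{2k})$. Hence
$$W_k=L^kW_0+\sum_{l<k}L^{k-1-l}Y_l=\rho^k\,\Pi\Big(W_0+\sum_{l\ge0}\rho^{-1-l}Y_l\Big)+O(\delta^k),$$
and all these estimates are uniform in $N$. Taking the coefficient of $x^2$ gives the stated expansions. The estimate $W_k=O(\rho^k)$ passes from any disk to the disk of twice the radius by the definition of $\cR$.

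It remains to determine the signs. Let $f\preceq g$ and $f\ne g$, where $g$ is a model function and $f$ is a model function or $\theta$. Put $t_k=t(\cR^kf)$, $s_k=t(\cR^kg)$ and $\tau_k=s_k-t_k$. Lemma~\ref{lm:step} gives $\tau_k>0$ for $k\ge1$. The second inequality in \eqref{eq:coef}, for $\cR^{k+1}f\preceq\cR^{k+1}g$, reads
$$\tau_{k+1}\big(1-s_k(s_{k+1}+t_{k+1})\big)\ge t_{k+1}^2\tau_k .$$
So $\liminf\tau_{k+1}/\tau_k\ge q^2/(1-2q^2)>q^2$, and $\tau_k$ is not $O(q^{2k})$. The coefficient of $\rho^k$ in $\tau_k$ is therefore positive.

Taking $f=C_{d+1}$ and $g=C_{d+2}$ gives $c_d>c_{d+1}$. Since $\cR C_2=C_3$, we have $c_2=\rho c_1$, and hence $c_1>c_2>0$.

Finally, the reciprocal roots of $C_4$ are $(2\pm\sqrt2)/8$, each taken twice, while $1/\xi>0.43$. Thus $\pi_2(\theta)=1-2q>3/8=\pi_2(C_4)$, and for $m\ge3$
$$\pi_m(\theta)>2(0.43)^m>2(0.4268^m+0.0733^m)>\pi_m(C_4).$$
So $\theta\preceq C_4$, which gives $c_3<0$. Also $c_\infty\le c_3$.
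\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tails}]
By a theorem of Ostrovskii \cite{Os}, an entire function with two remainders having only real non-positive zeros has order at most $1/2$. Hence the functions
$$F_l(x)=\frac1{a_l}\sum_{j\ge0}a_{l+j}\Big(-\frac{a_lx}{a_{l+1}}\Big)^j$$
lie in $\cK$ for $l\le k$. They satisfy $F_l=E_\la F_{l+1}$ with $\la=t(F_l)=a_la_{l+2}/a_{l+1}^2>0$. Lemma~\ref{lm:cheb} gives $F_k\preceq C_\infty$. By \eqref{eq:la} and Lemma~\ref{lm:step}, $F_0\preceq\cR^kC_\infty$, whence $a_1^2\ge\mu_ka_0a_2$. Equality holds for $(\cR^kC_\infty)(-x)$.

If all remainders have only real zeros, we apply this to $R_{i-1}/x^{i-1}$ and let $k\to\infty$. Equality holds for $\Psi(\q,x)$, each remainder of which is a monomial times a rescaling of $\Psi(\q,x)$.
\end{proof}

\section{Two remaining questions}

Our induction passes from each section to the next one. It therefore says nothing when there are gaps among the degrees of the hyperbolic sections.

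\begin{problem}
Find the best constant in \eqref{eq:main} when the degrees of the hyperbolic sections form an arbitrary prescribed set.
\end{problem}

Suppose that all but finitely many sections of $1+a_1x+\cdots$ are hyperbolic. If the coefficients are positive, Theorems~\ref{th:main} and \ref{th:rate} give $a_i\le A^i\,\q^{\binom{i+1}2}$ for some $A$. So the series is majorized by $\Psi(\q,Ax)$. For mixed signs, \eqref{eq:main} remains valid but bounds $a_{i-1}a_{i+1}$ only from above.

\begin{problem}
Find the largest value of $\limsup|a_i|^{1/i^2}$ for real power series all of whose sections are hyperbolic.
\end{problem}

\end{document}
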